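\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sz}[1]{\langle #1\rangle}

\title[Universal intermittency at the transition to chaos]{Universal intermittency at the transition to chaos for random circle maps and Blaschke products}
\author{Claude}
\date{Autonomous unpublished manuscript}

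\begin{document}

\begin{abstract}
We determine how iid compositions of circle endomorphisms pass from synchronization to chaos. The noise need not have a density and may take finitely many values. For minimal systems satisfying a mild expansion condition, we prove the scaling laws of on-off intermittency, with two-sided bounds that are uniform across the transition. Laminar phases have tails of order $n^{-1/2}$ when the Lyapunov exponent $\lambda$ vanishes, have mean length of order $1/\lambda$ when $\lambda>0$, and last forever with probability of order $|\lambda|$ when $\lambda<0$. For Blaschke products we show that the expansion condition is automatic at the transition. Hence every minimal, non-invertible iid Blaschke product cocycle with compactly supported law is chaotic, exponentially synchronizing, or intermittent with these exponents.
\end{abstract}

\maketitle

\section{Introduction}

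Nearby trajectories driven by the same noise tend to merge when the Lyapunov exponent $\lambda$ is negative and to separate when it is positive. Describing what lies between these regimes is the random version of the classical problem of routes to chaos. Numerical and heuristic work \cite{YOC,Pik,HPH} predicts \emph{on-off intermittency}: long laminar phases, during which the trajectories are very close, alternate with short bursts. At $\lambda=0$ a laminar phase should last longer than $n$ with probability of order $n^{-1/2}$ (the ``$-3/2$ law'' for its density), and for small $\lambda>0$ its mean length should be of order $1/\lambda$. These exponents are found by treating the logarithm of the distance as a random walk with independent steps. For nonlinear maps the steps are not independent. Moreover, if the noise is discrete and $\lambda=0$, the two usual sources of mixing, smoothing by the noise and contraction on average, are both absent.

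Random Blaschke products display both regimes. Gonz\'alez-Tokman and Oldfield \cite{GO} show that an admissible Blaschke product cocycle is chaotic if it is eventually expanding on average, and that it synchronizes if the orbit of the origin approaches the circle exponentially fast. Their criteria do not decide the remaining, critical, case. They study it for one family of two maps with a common fixed point.

In this paper we prove the predicted laws for smooth circle endomorphisms with general noise, and we show that for minimal iid Blaschke product cocycles there is no other route to chaos.

Let $d$ be the arc-length distance on the unit circle $\T$, and let $\Leb$ be normalized Lebesgue measure. Fix $L\ge1$. Let $\mathcal C_L$ be the set of $C^1$ maps $T:\T\to\T$ for which $\log|T'|$ is $L$-Lipschitz and at most $L$ in absolute value. It is compact in the $C^1$ topology. A \emph{law} is a probability measure $\eta$ on $\mathcal C_L$, and laws carry the weak$^*$ topology. We write $T^{(n)}_\omega$ for the composition of $n$ independent maps with law $\eta$, and $x_n=T^{(n)}_\omega(x)$. A stationary probability measure $\nu$ has Lyapunov exponent $\lambda(\nu)=\iint\log|T'|\,d\nu\,d\eta(T)$.

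\begin{definition}\label{def:hyp}
Let $\Gamma$ be the semigroup generated by the support of $\eta$. We call $\eta$
\begin{enumerate}
\item \emph{minimal} if every $\Gamma$-orbit is dense in $\T$;
\item \emph{proximal} if $\inf_{T\in\Gamma}d(Tx,Ty)=0$ for all $x,y\in\T$;
\item \emph{$L^1$-expanding} if there is $N$ such that $\E|(T_\omega^{(N)})'(x)|>1$ for all $x\in\T$.
\end{enumerate}
\end{definition}

The last condition is much weaker than expansion on average, and allows $\lambda$ to have either sign. The Lebesgue average of $\E|(T_\omega^{(N)})'(x)|$ is $(\E|\deg T_\omega|)^N$, so for non-invertible maps the condition always holds on average over $x$. See also Remark \ref{rem:hyp}. The scaling function of the transition is
\[
\Psi(\lambda,n)=\begin{cases}\min\{\sqrt n,\ 1/\lambda\},&\lambda>0,\\ \max\{\sqrt n,\ n|\lambda|\},&\lambda\le0.\end{cases}
\]
Note that $\Psi(\lambda,n)\Psi(-\lambda,n)=n$. We write $f\asymp g$ if $f/g$ lies between two positive constants depending only on $L$ and on a reference law $\eta_*$. Our main results are the following two theorems.

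\begin{theorem}\label{thm:scaling}
Let $\eta_*$ be minimal and $L^1$-expanding. There are $\delta_0,\ell_0>0$ and a neighborhood $\U$ of $\eta_*$ such that the following hold for every $\eta\in\U$, the exponent $\lambda$ of any $\eta$-stationary measure, and every $n\ge1$.
\begin{enumerate}
\item Let $0<\delta\le\delta_0$ and $d(x,y)=\delta e^{-\ell}$ with $\ell\ge\ell_0$. The length of the laminar phase, $t=\min\{k:d(x_k,y_k)\ge\delta\}$, satisfies
\[
\E[t\wedge n]\asymp\min\{n,\ \ell\,\Psi(\lambda,n)\}.
\]
\item If $\eta_*$ is also proximal, then
\[
\sup_{x,y}\ \E\sum_{k<n}d(x_k,y_k)\ \asymp\ \iint\E\sum_{k<n}d(x_k,y_k)\,d\Leb(x)\,d\Leb(y)\ \asymp\ \Psi(-\lambda,n).
\]
\end{enumerate}
\end{theorem}

The theorem gives the following picture (Corollary \ref{cor:regimes}). The critical behavior persists on both sides of the transition up to times of order $\lambda^{-2}$.
\[
\renewcommand{\arraystretch}{1.3}
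\begin{array}{c|c|c}
&\text{laminar phase}&\text{distance accumulated by a large time }n\\ \hline
\lambda<0&\PP(t=\infty)\asymp\min\{1,\ell|\lambda|\}&\asymp1/|\lambda|\\
\lambda=0&\PP(t>n)\asymp\min\{1,\ell/\sqrt n\}&\asymp\sqrt n\\
\lambda>0&\E\,t\asymp\ell/\lambda&\asymp n\lambda
\end{array}
\]

A \emph{Blaschke law} is a law supported on finite Blaschke products which gives positive mass to those of degree at least two. Any family of Blaschke products with bounded degrees and with zeros in a compact subset of the unit disc $D$ lies in some $\mathcal C_L$. Put
\[
\Lambda(\eta)=\lim_{n\to\infty}\frac1n\,\E\log\min_{x\in\T}|(T_\omega^{(n)})'(x)|.
\]
The condition $\Lambda>0$ is eventual expansion on average in the sense of \cite{GO}. Let $m_z$ denote the harmonic measure on $\T$ of a point $z\in D$.

\begin{theorem}\label{thm:blaschke}
Let $\eta_*$ be a minimal Blaschke law. Exactly one of the following holds.
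\begin{enumerate}
\item (Chaos, \cite{GO}.) $\Lambda(\eta_*)>0$. Then $T^{(n)}_{\sigma^{-n}\omega}(0)$ converges almost surely to a point $w_\omega\in D$, and $\{m_{w_\omega}\}$ is the unique absolutely continuous random invariant measure.
\item (Synchronization.) $\Lambda(\eta_*)<0$. Then for all $x,y\in\T$, almost surely,
\[\limsup_n\tfrac1n\log d(x_n,y_n)\le\Lambda(\eta_*).\]
\item (Intermittency.) $\Lambda(\eta_*)=0$. Then:
\begin{enumerate}
\item $\eta_*$ is $L^1$-expanding and proximal, so Theorem \ref{thm:scaling} applies. It has a unique stationary measure, whose exponent is zero.
\item For all $x,y$, almost surely $\frac1n\sum_{k<n}d(x_k,y_k)\to0$. However, almost surely, the orbit $(x_n,y_n)$ of Lebesgue-a.e.\ pair is dense in $\T^2$.
\item The two-point motion has an infinite, absolutely continuous stationary measure which gives mass $\asymp\log(1/\varepsilon)$ to $\{d(x,y)>\varepsilon\}$ for small $\varepsilon$.
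\item On Blaschke laws, $\Lambda$ is continuous at $\eta_*$. For every Blaschke law $\eta$ near $\eta_*$, Theorem \ref{thm:scaling} holds with $\Lambda=\Lambda(\eta)$ in place of $\lambda$, and
\[
\sum_{k<n}\E\big(1-|T_\omega^{(k)}(0)|^2\big)\asymp\Psi(-\Lambda,n).
\]
If $\Lambda>0$, the fiber entropy $h^{fib}$ of $\{m_{w_\omega}\}$ satisfies $h^{fib}\asymp\E(1-|w_\omega|)\asymp\Lambda$.
\end{enumerate}
\end{enumerate}
Every continuous path of minimal Blaschke laws from case (2) to case (1) meets case (3).
\end{theorem}

The closest earlier result is due to Goverse, Homburg and Lamb \cite{GHL}, who build on work of Baxendale and Stroock \cite{BS} for stochastic flows. For a circle endomorphism with uniformly distributed additive noise and $\lambda=0$, they prove synchronization on average without almost sure synchronization, and they construct a two-point stationary measure with logarithmic growth. Their proof uses a spectral gap which comes from the density of the noise. Among the problems they leave open are noise with finitely many values, the dependence on parameters near $\lambda=0$, and finer statistics of the two-point motion. Theorems \ref{thm:scaling} and \ref{thm:blaschke} address these three problems. Intermittency under discrete noise has been established for piecewise affine maps \cite{HK} and for maps with a common fixed point \cite{AGH,GO}. In those settings the logarithm of the relevant derivative is a sum of independent variables. For Markov walks with a spectral gap, Grama, Lauvergnat and Le Page \cite{GLL} obtain exact asymptotics of order $n^{-1/2}$ for passage times. Our estimates hold only up to constants, but they need no mixing estimate.

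The proof of Theorem \ref{thm:scaling} rests on a Harnack inequality, which says that passage times of the derivative have comparable truncated means from all starting points. We combine it with the renewal estimate of Erickson \cite{Eri} and with a discrete form of an identity that Molchan \cite{Mol} used for fractional Brownian motion (see also \cite{AGP}). Together they give a quadratic relation whose solution is $\Psi$. The main step in Theorem \ref{thm:blaschke} is to prove $L^1$-expansion. For this we extend to non-invertible maps the argument behind the invariance principle of Ledrappier \cite{Led}, in the form used by Malicet \cite{Mal} for circle homeomorphisms. The use of recurrence of Birkhoff sums in such arguments goes back to Guivarc'h and Raugi \cite{GR}.

Section \ref{sec:scaling} contains the proof of Theorem \ref{thm:scaling}. In Section \ref{sec:blaschke} we prove Theorem \ref{thm:blaschke} and give an example with three maps. Estimates for Blaschke products are proved in Appendix \ref{app}.

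\section{Scaling laws for random circle endomorphisms}\label{sec:scaling}

\subsection{Notation and preliminaries}

Let $\Omega=\mathcal C_L^{\mathbb Z}$, with the shift $\sigma$ and the measure $\PP=\eta^{\mathbb Z}$. Put $T_\omega=\omega_0$ and $T^{(n)}_\omega=T_{\sigma^{n-1}\omega}\circ\dots\circ T_\omega$. Let $\F_n$ be the $\sigma$-algebra generated by $\omega_0,\dots,\omega_{n-1}$. For $x\in\T$ define
\[
S_n(x)=\log|(T_\omega^{(n)})'(x)|,\qquad Z_n(x)=\sum_{k=0}^ne^{S_k(x)},\qquad Z_{-1}(x)=0,
\]
\[
\tau_M(x)=\min\{k\ge0:S_k(x)\ge M\},\qquad \kappa_r(x)=\min\{k\ge0:Z_k(x)>r\},
\]
with $\min\emptyset=\infty$. We omit $x$ when it is clear. Note that $Z_{k+1}\le(1+e^L)Z_k$ for $k\ge0$. The \emph{ladder times} of $x$ are $0$ and then, successively, the first times at which $S_k(x)$ exceeds its value at the previous ladder time by at least $1$.

We fix $c_0=c_0(L)\in(0,1/(eL)]$, small enough for Lemma \ref{lem:bl}(5) below. The following distortion estimate is classical.

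\begin{lemma}\label{lem:dist}
Let $I$ be an arc containing $x$, with $|I|\,Z_{n-1}(x)\le c_0$. Then $|S_k(y)-S_k(x)|\le1$ for all $y\in I$ and $k\le n$.
\end{lemma}
\begin{proof}
If this holds for all $j<k$, then $d(x_j,y_j)\le e|I|e^{S_j(x)}$ for those $j$. Therefore $|S_k(y)-S_k(x)|\le eL|I|Z_{k-1}(x)\le1$.
\end{proof}

The next lemma is Erickson's inequality \cite{Eri}, without independence.

\begin{lemma}\label{lem:renewal}
Let $\theta_0,\theta_1,\dots$ be stopping times which increase strictly while they are finite. Put $N_n=\#\{j:\theta_j<n\}$ and $\Delta_j=(\theta_{j+1}-\theta_j)\wedge n$.
\begin{enumerate}
\item If $\E[\Delta_j\mid\F_{\theta_j}]\ge a$ on $\{\theta_j<n\}$ for all $j$, then $\E N_n\le2n/a$.
\item If $\theta_0=0$ and $\E[\Delta_j\mid\F_{\theta_j}]\le a$ on $\{\theta_j<n\}$ for all $j$, then $\E N_n\ge n/a$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sum $\sum_j\one_{\{\theta_j<n\}}\Delta_j$ is at most $2n$, and it is at least $n$ if $\theta_0=0$. Take expectations.
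\end{proof}

\begin{lemma}\label{lem:steer}
Let $\eta_*$ be minimal and $\varepsilon>0$. There are $m\ge1$ and $q>0$ such that, for all laws near $\eta_*$ and all $x,y\in\T$,
\[
\PP\big(d(x_k,y)<\varepsilon\text{ for some }k<m\big)\ge q .
\]
If $\eta_*$ is proximal, the same holds with $d(x_k,y_k)$ in place of $d(x_k,y)$.
\end{lemma}
\begin{proof}
The function $(\eta,x,y)\mapsto\E\max_{k<m}(1-d(x_k,y)/\varepsilon)^+$ is continuous and nondecreasing in $m$. At each point $(\eta_*,x,y)$ it is positive for large $m$. Now use compactness of $\T^2$. The second statement is proved in the same way.
\end{proof}

\subsection{Passage times of the derivative}

From here to the end of Section \ref{sec:proof1}, $\eta_*$ is minimal and $L^1$-expanding, and $\eta$ lies in a neighborhood $\U$ of $\eta_*$ which we shrink finitely many times. Constants, including $c$ and $C$, depend only on $L$ and $\eta_*$.

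Lemma \ref{lem:dist} ceases to apply when $Z_k$ becomes large. The second part of the next lemma bounds the cost of starting again at that moment.

\begin{lemma}\label{lem:occ}
There is $R\ge1$ such that, for all $x\in\T$ and $M>0$,
\begin{equation}\label{eq:occ}
\E\sum_{k<\tau_M}(1+M-S_k)\,e^{S_k-M}\le R/2 .
\end{equation}
Moreover, there is a non-random $r=r(\eta,x,M)\in[0,Re^M]$ such that
\begin{equation}\label{eq:restart}
\E\big[(1+M-S_{\kappa_r})\one_{\{\kappa_r<\tau_M\}}\big]\le1/2 .
\end{equation}
\end{lemma}
\begin{proof}
Let $N$ be as in Definition \ref{def:hyp}(3). By continuity there are $s\in(0,1)$ and $\rho>1$ such that $\E e^{sS_N(x)}\ge\rho^N$ for all $x$ and all $\eta\in\U$. The function $f(x)=\sum_{k<N}\rho^{-k}\,\E e^{sS_k(x)}$ takes values in $[1,Ne^{LN}]$, and
\[
\E[e^{sS_1(x)}f(x_1)]=\rho\big(f(x)-1+\rho^{-N}\E e^{sS_N(x)}\big)\ge\rho f(x).
\]
Thus the process $e^{sS_k}f(x_k)$ has conditional mean increments at least $(\rho-1)e^{sS_k}$. Up to and including time $\tau_M$ it is at most $Ce^{sM}$. Optional stopping gives $\E\sum_{k<\tau_M}e^{s(S_k-M)}\le C$. Since $(1+u)e^{-u}\le Ce^{-su}$ for $u\ge0$, we obtain \eqref{eq:occ}.

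The set $\{r\ge0:\kappa_r=k\}=[Z_{k-1},Z_k)$ has length $e^{S_k}$. By \eqref{eq:occ}, the integral over $r\ge0$ of the left side of \eqref{eq:restart} is therefore at most $Re^M/2$. So \eqref{eq:restart} holds for some $r\le Re^M$.
\end{proof}

Define
\[
a_n=\sup_{x\in\T}\E[\tau_1(x)\wedge n]\in[1,n].
\]
The Markov property at the ladder times gives
\begin{equation}\label{eq:subadd}
\E[\tau_M(x)\wedge n]\le(1+M)\,a_n\qquad(x\in\T,\ M>0).
\end{equation}
The following Harnack inequality is a converse which holds at every point.

\begin{proposition}\label{prop:harnack}
There is $R_1\ge e^{L+1}R$ such that $\E[\kappa_{R_1}(x)\wedge n]\ge c\,a_n$ for all $x\in\T$ and $n\ge1$.
\end{proposition}
\begin{proof}
Fix $n$ and choose $x^*$ with $\E[\tau_1(x^*)\wedge n]\ge\frac34a_n$. Let $r=r(\eta,x^*,1)\le eR$. For the starting point $x^*$,
\[
\tau_1\wedge n\le\kappa_r\wedge n+\one_{\{\kappa_r<\tau_1\}}\big((\tau_1-\kappa_r)\wedge n\big).
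\]
On $\{\kappa_r<\tau_1\}$, the variable $\tau_1-\kappa_r$ is the time needed to gain a further $1-S_{\kappa_r}$. By \eqref{eq:subadd} and \eqref{eq:restart}, the last term has mean at most $a_n/2$. Hence $\E[\kappa_r(x^*)\wedge n]\ge a_n/4$.

Let $\varepsilon=c_0/(eR)$, which does not depend on $n$. If $d(y,x^*)<\varepsilon$ and $k<\kappa_r(x^*)$, Lemma \ref{lem:dist} gives $Z_k(y)\le eZ_k(x^*)\le e^2R$. So $\E[\kappa_{e^2R}(y)\wedge n]\ge a_n/4$ for all such $y$.

Take $m$ and $q$ from Lemma \ref{lem:steer}. With probability at least $q$, the orbit of $x$ enters the $\varepsilon$-neighborhood of $x^*$ at a first time $j<m$. Then $Z_{j+k}(x)\le e^{Lm}(m+Z_k(x_j))$, where $Z_k(x_j)$ is computed with the maps from time $j$ on. With $R_1=e^{Lm}(m+e^2R)$, the Markov property gives $\E[\kappa_{R_1}(x)\wedge n]\ge qa_n/4$.
\end{proof}

\subsection{Identification of the scaling function}

The next proposition takes the place of the Wiener--Hopf factorization of a random walk.

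\begin{proposition}\label{prop:factor}
For all $x\in\T$ and $n\ge1$,
\begin{equation}\label{eq:two}
\E\log Z_n(x)\asymp\frac n{a_n},\qquad \sum_{j=1}^n\E\log\frac{Z_j(x)}{Z_j(x)-1}\asymp a_n .
\end{equation}
If $\lambda$ is the exponent of any stationary measure, then $a_n\asymp\Psi(\lambda,n)$.
\end{proposition}
\begin{proof}
Let $N_n$ be the number of ladder times less than $n$. Lemma \ref{lem:renewal} gives $\E N_n\ge n/a_n$. Since $\log Z_n\ge N_n-1$ and $\log Z_n\ge\log(1+e^{-L})$, we get $\E\log Z_n\ge cn/a_n$.

For the upper bound, let $\theta_0=0$, and let $\theta_{j+1}-\theta_j$ be the time $\kappa_{R_1}(x_{\theta_j})$ for the maps from time $\theta_j$ on. For $\theta_j\le k\le\theta_{j+1}$,
\[
Z_k\le Z_{\theta_j}+(1+e^L)R_1e^{S_{\theta_j}}\le CZ_{\theta_j}.
\]
So $\log Z_n\le C\#\{j:\theta_j<n\}$. By Proposition \ref{prop:harnack} and Lemma \ref{lem:renewal}, this has mean at most $Cn/a_n$.

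For $j\ge1$ we have $Z_j\ge1+e^{-L}$, and hence $\log\frac{Z_j}{Z_j-1}\asymp1/Z_j\asymp1/Z_{j-1}$. If $\tau_{M-1}\le j<\tau_M$, then $Z_j\ge e^{M-1}$. Thus
\[
\frac{\kappa_{R_1}\wedge n}{R_1}\le\sum_{j<n}\frac1{Z_j}\le\sum_{M=1}^\infty e^{1-M}(\tau_M\wedge n).
\]
Both ends have mean $\asymp a_n$, by Proposition \ref{prop:harnack} and \eqref{eq:subadd}. This proves \eqref{eq:two}.

Now let $x$ have a stationary distribution $\nu$, independently of the maps, and write $\E_\nu$ for the joint expectation. Displaying the dependence on $\omega$, we have
\[
Z_j(\omega,x)-1=e^{S_1(x)}Z_{j-1}(\sigma\omega,x_1).
\]
By stationarity, $\E_\nu\log(Z_j-1)=\lambda+\E_\nu\log Z_{j-1}$. Summing over $j$ gives
\[
u=n\lambda+v,\qquad\text{where}\quad u=\E_\nu\log Z_n,\quad v=\sum_{j=1}^n\E_\nu\log\frac{Z_j}{Z_j-1}.
\]
By \eqref{eq:two}, $v\asymp a_n$ and $uv\asymp n$. If $\lambda\ge0$, then $v(v+n\lambda)\asymp n$, so $v\asymp\Psi(\lambda,n)$. If $\lambda<0$, then $u(u+n|\lambda|)\asymp n$, so $u\asymp\Psi(-\lambda,n)$ and again $v\asymp n/u\asymp\Psi(\lambda,n)$.
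\end{proof}

\subsection{Proof of Theorem \ref{thm:scaling}}\label{sec:proof1}

We now pass from derivatives to distances. We do so in a form that will also apply to orbits in the disc.

\begin{definition}
A \emph{probe} is a Borel space $X$ on which the maps act measurably, with a measurable \emph{size} $\sz\zeta>0$ and \emph{base point} $x(\zeta)\in\T$ for $\zeta\in X$, such that $\zeta_n=T_\omega^{(n)}(\zeta)$ satisfies
\begin{equation}\label{eq:probe}
\sz\zeta\,Z_{n-1}(x(\zeta))\le c_0\quad\Longrightarrow\quad\big|\log\sz{\zeta_n}-\log\sz\zeta-S_n(x(\zeta))\big|\le1 .
\end{equation}
\end{definition}

By Lemma \ref{lem:dist}, the nondegenerate compact intervals of $\mathbb R$, taken modulo $2\pi$, form a probe. The maps act through their lifts, the size is the length, and the base point is the projection of the left endpoint.

\begin{proposition}\label{prop:probe}
Let $\delta_0=c_0/R_1$ and $\ell_0=L+2+\log R_1$. Let $\delta\le\delta_0$, and let $\zeta$ be an element of a probe with $\sz\zeta=\delta e^{-\ell}$, $\ell>0$. Then $t_\delta=\min\{k:\sz{\zeta_k}\ge\delta\}$ satisfies
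\begin{equation}\label{eq:upper}
\E[t_\delta\wedge n]\le4(1+\ell)a_n,\qquad \E\sum_{k<t_\delta}\sz{\zeta_k}\le e^2R\,\delta .
\end{equation}
If $\ell\ge\ell_0$, then also $\E[t_\delta\wedge n]\ge c\min\{n,\ell a_n\}$.
\end{proposition}
\begin{proof}
Call $\ell$ the depth of $\zeta$. Fix $n$ and $\delta$. Let $\Theta$ and $\Theta'$ be the suprema, over all $\zeta$ of size less than $\delta$, of
\[
\frac{\E[t_\delta\wedge n]}{1+\ell}\qquad\text{and}\qquad \E\sum_{k<t_\delta\wedge n}\sz{\zeta_k}.
\]
Both are finite. Given $\zeta$, put $x=x(\zeta)$, $M=\ell+1$ and $r=r(\eta,x,M)$. Since $\sz\zeta r\le eR\delta\le c_0$, the conclusion of \eqref{eq:probe} holds at all times $k\le\kappa_r$. In particular, $t_\delta\le\tau_M$ if $\tau_M\le\kappa_r$. So $t_\delta\le\tau_M\wedge\kappa_r$ outside the event $\{\kappa_r<\tau_M\wedge t_\delta\}$. On that event we start again from $\zeta_{\kappa_r}$, whose depth is at most $M-S_{\kappa_r}$. By \eqref{eq:subadd}, \eqref{eq:occ} and \eqref{eq:restart},
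\[
\E[t_\delta\wedge n]\le(2+\ell)a_n+\tfrac12\Theta,\qquad
\E\sum_{k<t_\delta\wedge n}\sz{\zeta_k}\le\tfrac12e^2R\delta+\tfrac12\Theta' .
\]
Hence $\Theta\le4a_n$ and $\Theta'\le e^2R\delta$, which gives \eqref{eq:upper}.

For the lower bound, let $\theta_0=0$, and let $\theta_{j+1}-\theta_j$ be the time $\kappa_{R_1}(x(\zeta_{\theta_j}))$ for the maps from time $\theta_j$ on. If $\sz{\zeta_{\theta_j}}\le\delta$, then \eqref{eq:probe} gives $\sz{\zeta_k}\le e^{\ell_0-1}\sz{\zeta_{\theta_j}}$ for $\theta_j\le k\le\theta_{j+1}$. Therefore $t_\delta\ge\theta_J$, where $J=\lfloor\ell/\ell_0\rfloor\ge1$. With $\Delta_j$ as in Lemma \ref{lem:renewal}, Proposition \ref{prop:harnack} gives
\[
2\,\E[\theta_J\wedge n]\ge\E\sum_{j<J}\one_{\{\theta_j<n\}}\Delta_j\ge c\,a_nJ\,\PP(\theta_J<n).
\]
Also $\E[\theta_J\wedge n]\ge n\PP(\theta_J\ge n)$. One of the two probabilities is at least $1/2$.
\end{proof}

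\begin{proof}[Proof of Theorem \ref{thm:scaling}]
(1) Apply Proposition \ref{prop:probe} to the short arc between $x$ and $y$. Up to and including time $t_\delta$, its length is at most $e^L\delta_0<\pi$, and so equals $d(x_k,y_k)$. Thus $t=t_\delta$, and Proposition \ref{prop:factor} finishes the proof.

(2) By Proposition \ref{prop:factor}, it suffices to bound the supremum above, and the integral below, by multiples of $n/a_n$.

\emph{Upper bound.} Take $m$ and $q$ from the proximal case of Lemma \ref{lem:steer}, with $\varepsilon=\delta_0e^{-\ell_0}$. Let $\theta_0=0$, and let $\theta_{j+1}$ be the first $k\ge\theta_j+m$ with $d(x_k,y_k)\ge\delta_0$. With conditional probability at least $q$, the distance drops below $\varepsilon$ at some time in $[\theta_j,\theta_j+m)$. In that case $\theta_{j+1}-\theta_j$ is at least the length of the ensuing laminar phase, which is infinite if the points coincide. By Proposition \ref{prop:probe} and Lemma \ref{lem:renewal}, $\E\#\{j:\theta_j<n\}\le Cn/a_n$. By \eqref{eq:upper}, the sum of $d(x_k,y_k)$ over $\theta_j\le k<\theta_{j+1}$ has conditional mean at most $\pi m+e^2R\delta_0$. The upper bound follows.

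\emph{Lower bound.} Put $W_k=e^{-S_k}Z_{k-1}$, and call $k$ a \emph{good time} for $x$ if $W_k(x)\le eR$. Now let $\theta_j$ be the ladder times of $x$, let $N_n$ count those less than $n$, and put $\Sigma_j=\sum_{\theta_j\le k<\theta_{j+1}}e^{S_k-S_{\theta_j}}$. We have $W_0=0$ and $W_{\theta_{j+1}}\le e^{-1}(W_{\theta_j}+\Sigma_j)$. Using \eqref{eq:occ} with $M=1$, we get
\[
\E\sum_{\theta_j<n}W_{\theta_j}\le\E\sum_{\theta_j<n}\Sigma_j\le\tfrac12eR\,\E N_n .
\]
So the expected number of good times less than $n$ is at least $\frac12\E N_n\ge n/(2a_n)$.

Fix $\omega$, $k$ and $y$, and let $G_k$ be the set of points for which $k$ is a good time. For $x\in G_k$, let $I_x$ be the arc centered at $x$ of length $c_0e^{-S_k(x)}/(eR)$. By Lemma \ref{lem:dist}, $T_\omega^{(k)}$ maps $I_x$ injectively onto an arc of length at least $c_0/(e^2R)$, and its derivative varies by a factor of at most $e^2$ on $I_x$. So the mean of $d(x'_k,y_k)$ over $x'\in I_x$ is at least $c$. The Vitali covering lemma gives $\int d(x'_k,y_k)\,d\Leb(x')\ge c\,\Leb(G_k)$. Sum over $k<n$ and take expectations.
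\end{proof}

\subsection{Consequences and refinements}

\begin{corollary}\label{cor:regimes}
In the setting of Theorem \ref{thm:scaling}(1), the estimates for $t$ in the table of the introduction hold. For $\lambda$ of either sign, $\PP(t>n)\asymp\ell/\sqrt n$ when $\ell^2\le n\le c\lambda^{-2}$.

If $\lambda=0$ and $\eta_*$ is proximal, then for all $x,y$, almost surely, $\frac1n\sum_{k<n}d(x_k,y_k)\to0$, while either $x_n=y_n$ for some $n$ or $\limsup_nd(x_n,y_n)\ge\delta_0$.
\end{corollary}
\begin{proof}
Let $f(n)=\E[t\wedge n]=\sum_{k<n}\PP(t>k)$. Then $\E t=\lim f(n)$ and $\PP(t=\infty)=\lim f(n)/n$, which gives the rows $\lambda\neq0$. For an integer $K>1$,
\[
\frac{f(Kn)-f(n)}{Kn}\le\PP(t>n)\le\frac{f(n)}n .
\]
We have $f(n)\asymp\ell\sqrt n$ for $\ell^2\le n\le\lambda^{-2}$, so a large fixed $K$ gives the tail estimate. For $\lambda=0$ and $n<\ell^2$, use monotonicity in $n$.

Let $\lambda=0$. The time averages tend to zero by Theorem \ref{thm:scaling}(2) and the Borel--Cantelli lemma along $n=2^j$. By \eqref{eq:upper}, every laminar phase of two distinct points ends almost surely. This gives the last assertion.
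\end{proof}

The next lemma describes the failure of $L^1$-expansion.

\begin{lemma}\label{lem:snell}
Suppose that a law $\eta$ is not $L^1$-expanding. Then there is a Borel function $\psi:\T\to[1,\infty]$, finite at some point, such that $e^{S_n(x)}\psi(x_n)$ is a supermartingale whenever $\psi(x)<\infty$.
\end{lemma}
\begin{proof}
Let $\mathcal Lf(x)=\E[e^{S_1(x)}f(x_1)]$, $\psi_0=1$ and $\psi_{n+1}=\max\{1,\mathcal L\psi_n\}$. These continuous functions increase to a function $\psi$ with $\mathcal L\psi\le\psi$. Suppose that $\psi\equiv\infty$. By compactness $\min\psi_n\to\infty$, so $\psi_{n+1}=\mathcal L\psi_n$ for all $n\ge n_0$. Then $\mathcal L^k1\ge\psi_{n_0+k}/\max\psi_{n_0}$ tends uniformly to infinity, and $\eta$ is $L^1$-expanding.
\end{proof}

\begin{remark}\label{rem:hyp}
By Lemma \ref{lem:snell}, without $L^1$-expansion there are $x$ and $M$ with $\PP(\tau_M(x)=\infty)>0$. So the condition is necessary for the critical law $a_n\asymp\sqrt n$.

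Suppose that $\E|\deg T_\omega|>1$, and that for some $k$ and $c>0$ the distribution of $x_k$ dominates $c\,\Leb$ for all $x$. Then $\E e^{S_{k+n}(x)}\ge ce^{-Lk}(\E|\deg T_\omega|)^n$, so the law is minimal and $L^1$-expanding. This covers the systems of \cite{GHL}. It also covers any law to which one adds, with small probabilities, the doubling map and a uniformly distributed rotation. Hence Theorem \ref{thm:scaling}(1) holds, with locally uniform constants, on an open and dense set of laws.
\end{remark}

\section{The transition for random Blaschke products}\label{sec:blaschke}

In this section all laws are Blaschke laws. Write $z_n=T_\omega^{(n)}(0)$, and let $\chi_k$ be the indicator of $\{\deg T_{\sigma^k\omega}\ge2\}$. Recall that $T_*m_z=m_{T(z)}$ for every Blaschke product $T$.

\subsection{Orbits in the disc}

The following lemma is proved in Appendix \ref{app}. Part (1) is a classical boundary form of the Schwarz--Pick lemma (see \cite{CP}), and part (2) is Julia's lemma with a remainder.

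\begin{lemma}\label{lem:bl}
There are $c_1,L_1>0$ and $b>1$, depending only on $L$, such that the following hold for every sequence of Blaschke products in $\mathcal C_L$, all $x,y\in\T$ and all $w\in D$.
\begin{enumerate}
\item $|x_n-y_n|^2\le|x-y|^2e^{S_n(x)+S_n(y)}$.
\item Let $A_n=\sum_{k<n}\chi_k|x_k-z_k|^2$. Then $|x_n-z_n|\le2e^{S_n(x)-c_1A_n}$ and $e^{c_1A_n}\le2Z_n(x)$.
\item $|\log(1-|z_n|^2)-S_n(x)|\le L_1\sum_{k<n}|x_k-z_k|$.
\item $\sum_k\chi_k|z_k-w_k|^2<\infty$, where $w_k=T_\omega^{(k)}(w)$.
\item If $c_0\le1/(eL_1)$, then $D$ is a probe, with $\sz z=1-|z|^2$ and with a nearest point of $\T$ as base point. In one step the size changes by a factor in $[1/b,b]$.
\end{enumerate}
\end{lemma}

Since $\chi_k$ is independent of $\F_k$, part (2) gives
\begin{equation}\label{eq:julia}
\E\sum_{k<n}|x_k-z_k|^2\le\frac{\E\log(2Z_n(x))}{c_1\,\E\chi_0}.
\end{equation}
The degree is locally constant on $\mathcal C_L$, so $\E\chi_0$ is continuous in the law.

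By Kingman's theorem for the hyperbolic distance from $0$ to $z_n$, the sequence $\frac1n\log(1-|z_n|)$ converges almost surely and in $L^1$ to a constant $\beta\le0$. The sequence $\E\min_xS_n(x)$ is superadditive, so $\Lambda=\sup_n\frac1n\E\min_xS_n(x)$ is lower semicontinuous in the law.

\begin{lemma}\label{lem:Lambda}
For every stationary measure $\nu$,
\[
\beta+c_1\E\chi_0\,\liminf_{n\to\infty}\frac1n\sum_{k<n}\E(1-|z_k|)^2\le\Lambda\le\lambda(\nu).
\]
Suppose that $|x_n-z_n|\to0$ almost surely, for every $x\in\T$. Then $\lambda(\nu)=\Lambda$, and $S_n(x)/n\to\Lambda$ almost surely for every $x$.
\end{lemma}
\begin{proof}
The upper bound follows from $\E_\nu S_n=n\lambda(\nu)$. The lower bound follows from Lemma \ref{lem:bl}(2) and $|x_k-z_k|\ge1-|z_k|$. Under the additional hypothesis, Lemma \ref{lem:bl}(3) gives $S_n(x)/n\to\beta$. Hence $\lambda(\nu)=\beta\le\Lambda$.
\end{proof}

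\begin{proposition}\label{prop:disc}
Let $\eta_*$ be minimal and $L^1$-expanding, and let $D_*=\{z:1-|z|^2\ge\delta_0\}$. For every Blaschke law near $\eta_*$ and the exponent $\lambda$ of any of its stationary measures,
\begin{equation}\label{eq:disc}
\E\#\{k<n:z_k\in D_*\}\asymp\sum_{k<n}\E(1-|z_k|^2)\asymp\sup_{x\in\T}\E\sum_{k<n}|x_k-z_k|^2\asymp\Psi(-\lambda,n).
\end{equation}
If $\lambda\le0$, then $\Lambda=\lambda$. If $\lambda\ge0$, then $c\lambda\le\Lambda\le\lambda$, and almost surely $z_n\in D_*$ for infinitely many $n$.
\end{proposition}
\begin{proof}
Since $\int|x_k-z_k|^2\,d\Leb(x)=1-|z_k|^2$, each of the first two quantities in \eqref{eq:disc} is at most a constant times the next. The third is at most $Cn/a_n$, by \eqref{eq:julia} and \eqref{eq:two}. By Lemma \ref{lem:bl}(5) and \eqref{eq:upper}, the time between consecutive visits to $D_*$, truncated at $n$, has conditional mean at most $Ca_n$. As $z_0\in D_*$, Lemma \ref{lem:renewal} shows that the first quantity is at least $cn/a_n$. Since $n/a_n\asymp\Psi(-\lambda,n)$, this proves \eqref{eq:disc}.

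If $\lambda<0$, then $\sum_k|x_k-z_k|^2$ has finite mean, and Lemma \ref{lem:Lambda} gives $\Lambda=\lambda$. If $\lambda\ge0$, then $a_n=o(n)$, so the return times to $D_*$ are almost surely finite. Thus $\beta=0$, and Lemma \ref{lem:Lambda} together with \eqref{eq:disc} gives $c\lambda\le\Lambda\le\lambda$.
\end{proof}

\subsection{Absence of stable arcs at zero exponent}

We use the following theorem of Atkinson \cite{Atk}. Let $f$ be an integrable function of mean zero on an ergodic probability-preserving system, let $G$ have positive measure, and let $\varepsilon>0$. Then almost every point of $G$ returns to $G$ at infinitely many times at which the Birkhoff sum of $f$ lies in $(-\varepsilon,\varepsilon)$.

\begin{proposition}\label{prop:noarcs}
Let $\eta$ be a minimal Blaschke law which has an ergodic stationary measure $\nu$ with $\lambda(\nu)=0$. Then, almost surely, there is no nonempty open arc on which all the maps $T_\omega^{(n)}$ are injective.
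\end{proposition}
\begin{proof}
By minimality, $\nu$ has full support. Below, $I\downarrow x$ means that $I$ ranges over open arcs containing $x$ and $|I|\to0$. In dimension one, the differentiation theorem and the weak type maximal inequality hold for these arcs with respect to any finite measure.

\emph{Step 1: a random fixed point.} Let $\nu^n_\omega=(T^{(n)}_{\sigma^{-n}\omega})_*\nu$. By martingale convergence, $\nu^n_\omega$ tends almost surely to a measure $\nu_\omega$ which depends only on $(\omega_k)_{k<0}$, has mean $\nu$, and satisfies $(T_\omega)_*\nu_\omega=\nu_{\sigma\omega}$. Thus $\nu^{(2)}=\E[\nu_\omega\times\nu_\omega]$ is stationary for the two-point motion and has marginals $\nu$. By \eqref{eq:julia},
\[
\int|x-y|^2\,d\nu^{(2)}\le\frac4n\,\E_\nu\sum_{k<n}|x_k-z_k|^2\le\frac Cn\,\E_\nu\log(2Z_n).
\]
The right side tends to zero by Birkhoff's theorem. So $\nu_\omega$ is a point mass at some $\xi(\omega)\in\T$. The point $\xi$ has law $\nu$, is independent of $(\omega_k)_{k\ge0}$, and satisfies $T_\omega\xi(\omega)=\xi(\sigma\omega)$. Its conditional law given $\omega_{-n},\dots,\omega_{-1}$ is $\nu^n_\omega$.

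\emph{Step 2: the Jacobian of $\nu$.} For $\varepsilon\le e^{-L}$ put
\[
J^\varepsilon(\omega)=\sup_{I\ni\xi(\omega),\,|I|\le\varepsilon}\frac{\nu(T_\omega I)}{\nu(I)},\qquad J(\omega)=\lim_{I\downarrow\xi(\omega)}\frac{\nu(T_\omega I)}{\nu(I)} .
\]
On such arcs, $I\mapsto\nu(T_\omega I)$ agrees with a measure on $\T$ of total mass $\deg T_\omega\le e^L$. Since $\xi$ is independent of $T_\omega$, the limit $J$ exists almost surely, and $\PP(J^\varepsilon>u)\le C/u$. In particular $\log^+J^\varepsilon$ is integrable.

We claim that $\E\log J\ge0$. Otherwise, by monotone convergence, $\E\log J^\varepsilon<-3\gamma$ for some $\varepsilon,\gamma>0$. Let $I_n$ be the open arc of length $e^{-\gamma n}$ centered at $\xi(\omega)$. Almost surely $S_n(\xi)=o(n)$. By Lemma \ref{lem:dist}, for large $n$ the arcs $T^{(k)}_\omega I_n$, $k\le n$, have length at most $\varepsilon$, and the last one contains the ball $B(\xi(\sigma^n\omega),e^{-2\gamma n})$. So, almost surely, for all large $n$,
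\[
\nu\big(B(\xi(\sigma^n\omega),e^{-2\gamma n})\big)\le\prod_{k<n}J^\varepsilon(\sigma^k\omega)\le e^{-3\gamma n}.
\]
But partitioning $\T$ into arcs of length about $r/2$ shows that $\nu\{x:\nu(B(x,r))\le u\}\le Cu/r$. So the ball has measure at most $e^{-3\gamma n}$ with probability at most $Ce^{-\gamma n}$. This contradiction proves the claim.

\emph{Step 3: a stable arc forces atoms.} Suppose the proposition fails. Then there is a fixed open arc $U$ on which, with positive probability, all $T_\omega^{(n)}$ are injective. Define, for $\nu$-a.e.\ $x$,
\[
Q_n(\omega,x)=\lim_{I\downarrow x}\frac{\nu\big((T_\omega^{(n)})^{-1}T_\omega^{(n)}I\big)}{\nu(I)} .
\]
This is nondecreasing in $n$. If $T_\omega^{(n)}$ is injective on $U$, the numerator defines a measure on $U$ of mass at most one, so $\int_UQ_n\,d\nu\le1$. Hence, with positive probability, $\sup_nQ_n$ is finite $\nu$-a.e.\ on $U$. Since $\xi$ is independent of the future maps, there is $K$ such that
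\[
G=\{\omega:Q_n(\omega,\xi(\omega))\le K\text{ for all }n\}
\]
has positive probability.

The limit $g_n(\omega)=\lim_{I\downarrow\xi(\omega)}\nu(I)/\nu_\omega^n(I)$ exists almost surely, because $\xi$ has conditional law $\nu_\omega^n$. The definitions give
\[
\prod_{k=1}^nJ(\sigma^{-k}\omega)=Q_n\big(\sigma^{-n}\omega,\xi(\sigma^{-n}\omega)\big)\,g_n(\omega).
\]
For almost every $\omega\in G$ there are infinitely many $n$ for which $\sigma^{-n}\omega\in G$ and the product is at least $1/2$. This is Atkinson's theorem if $\E\log J=0$, and follows from Birkhoff's theorem if $\E\log J>0$. So $\limsup g_n\ge1/(2K)$ almost everywhere on $G$.

We identify the limit of $g_n$. Let $\mathbb Q$ be the joint law of $((\omega_k)_{k<0},\xi)$, and let $\mathbb Q'$ be the product of its two marginals. On the $\sigma$-algebra generated by $\omega_{-n},\dots,\omega_{-1}$ and the circle coordinate, $g_n$ is the density with respect to $\mathbb Q$ of the absolutely continuous part of $\mathbb Q'$. By martingale convergence under $\mathbb Q+\mathbb Q'$, it converges $\mathbb Q$-almost surely to the corresponding density on the full $\sigma$-algebra. As $\mathbb Q$ is carried by the graph of $\xi$, that density is $\nu(\{\xi(\omega)\})$. Therefore $\nu$ has an atom.

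\emph{Step 4: atoms collide.} The maps are finite-to-one, so the non-atomic part of $\nu$ is stationary. By ergodicity, $\nu$ is purely atomic. Then $\xi$ takes countably many values, and L\'evy's zero-one law gives $\nu_\omega^n(\{\xi(\omega)\})\to1$. So any two atoms $x,y$ are both sent to $\xi(\omega)$ by $T^{(n)}_{\sigma^{-n}\omega}$ for large $n$. It follows that $\PP(x_n=y_n)\to1$. But $\nu$ has full support, so $U$ contains two atoms. This contradicts the choice of $U$.
\end{proof}

\subsection{Critical laws are $L^1$-expanding}

We need the following consequence of Moriwaki's theory of heights. For a number field it reduces to the standard properties of the Weil height.

\begin{theorem}[Moriwaki \cite{Mor}]\label{thm:height}
Let $\Bbbk$ be a field finitely generated over the rationals. There is a function $h:\mathbf P^1(\Bbbk)\to[0,\infty)$ with finite sublevel sets such that $h\circ T-(\deg T)\,h$ is bounded for each nonconstant $T\in\Bbbk(z)$.
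\end{theorem}

\begin{proposition}\label{prop:expanding}
A minimal Blaschke law which has an ergodic stationary measure with zero exponent is $L^1$-expanding.
\end{proposition}
\begin{proof}
Suppose not. Let $\psi$ be given by Lemma \ref{lem:snell} and put $Y=\{\psi<\infty\}$. Orbits starting in $Y$ stay in $Y$ almost surely, so $Y$ is dense by minimality.

\emph{Step 1: points with bounded derivative are separated.} Let $H(x)=\sup_ne^{S_n(x)}$. If $x\ne y$ and $d(x_n,y_n)\le e^{-L}$ for all $n\ge0$, then every $T_\omega^{(n)}$ is injective on the short arc between $x$ and $y$. So Proposition \ref{prop:noarcs} and Lemma \ref{lem:bl}(1) show that, almost surely,
\begin{equation}\label{eq:sepH}
d(x,y)^2H(x)H(y)\ge c\qquad\text{for all }x\ne y .
\end{equation}
For $x\in Y$, the maximal inequality for supermartingales gives $\PP(H(x)>3\psi(x))\le1/3$. Hence, with a smaller $c$,
\begin{equation}\label{eq:sep}
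d(x,y)^2\psi(x)\psi(y)\ge c\qquad\text{for all }x\ne y .
\end{equation}
Thus each set $\{\psi\le u\}$ is finite, and $Y$ is countable. Put $\varepsilon(x)=\PP(\tau_1(x)=\infty)$. By \eqref{eq:sepH}, the number of points with $H(x)\le e$ is almost surely bounded by a constant. Therefore $\sum_{x\in Y}\varepsilon(x)<\infty$.

\emph{Step 2: there is a recurrent point.} For $x,y\in Y$, let $g(x,y)$ be the expected number of ladder times $\theta$ of $x$ with $x_\theta=y$. Starting from $y$, the supermartingale $e^{S_n}\psi(y_n)$ is at least $e\psi(y)$ at any positive ladder time at which the orbit is back at $y$. Such a time therefore exists with probability at most $1/e$, and so $g(x,y)\le2$.

For $x\in Y$ we have $H(x)<\infty$ almost surely, so there is a last ladder time. The position at that time is $y$ with probability $g(x,y)\varepsilon(y)$. Choose a finite set $F\subset Y$ with $\sum_{y\in Y\setminus F}\varepsilon(y)\le1/4$. Then every orbit starting in $Y$ meets $F$ with probability at least $1/2$. By L\'evy's zero-one law, it almost surely does so infinitely often. Hence some $x^*\in F$ is a recurrent state of the Markov chain on $Y$.

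\emph{Step 3: the orbit returns with derivative one.} Let $\rho$ be the first return time of $x^*$ to itself. The supermartingale property gives $\E e^{S_\rho(x^*)}\le1$. Suppose that $S_\rho(x^*)$ is not almost surely zero. Then $\E e^{S_\rho(x^*)/2}<1$, so $S_n(x^*)\to-\infty$ along the return times. Choose $N$ such that, with probability at least $1/2$, there is a return time $n\le N$ with $S_n(x^*)\le-1$. Repeating this $j$ times gives a bounded stopping time $\rho_j$ and an event $G_j\in\F_{\rho_j}$ with $\PP(G_j)\ge2^{-j}$, on which
\[
x^*_{\rho_j}=x^*,\qquad S_{\rho_j}(x^*)\le-j,\qquad Z_{\rho_j}(x^*)\le R':=2(N+1)e^{LN}.
\]
Take $y\in Y$ with $0<d(x^*,y)\le c_0/R'$. On $G_j$, Lemma \ref{lem:dist} gives
\[
S_{\rho_j}(y)\ge S_{\rho_j}(x^*)-1,\qquad 0<d(y_{\rho_j},x^*)\le e^{S_{\rho_j}(x^*)} .
\]
By \eqref{eq:sep}, $e^{S_{\rho_j}(y)}\psi(y_{\rho_j})\ge c'e^{-S_{\rho_j}(x^*)}\ge c'e^j$ on $G_j$, where $c'>0$ does not depend on $j$. Optional stopping gives $\psi(y)\ge c'(e/2)^j$ for every $j$, which is impossible. So $S_\rho(x^*)=0$ almost surely.

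\emph{Step 4: the law has finite support.} The supermartingale $e^{S_n(x^*)}\psi(x^*_n)$ equals its initial value infinitely often, so it converges to that value. A nonnegative supermartingale with this property is constant. Let $O\subset Y$ be the set of points reached from $x^*$ with positive probability. It is a recurrent class, and it is infinite by minimality. For $\eta$-a.e.\ $T$ and all $y\in O$,
\[
\psi(Ty)=\psi(y)/|T'(y)|\le e^L\psi(y).
\]
So each $y\in O$ has only finitely many possible images. A rational map of degree at most $e^L$ is determined by its values at more than $2e^L$ points. Hence $\eta$ has finite support.

\emph{Step 5: heights.} Let $\Bbbk\subset\mathbb C$ be the field generated by $x^*$ and by the coefficients of the maps in the support. Then $O\subset\Bbbk$. Let $h$ be as in Theorem \ref{thm:height}, and put $D_n=\deg T_\omega^{(n)}$. For $y\in O$, induction gives
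\[
\frac{h(y_n)}{D_n}\ge h(y)-C\sum_{k=1}^\infty\frac1{D_k}.
\]
The series has finite mean, because $\E[1/\deg T_\omega]<1$. Since $O$ is infinite, $h$ is unbounded on $O$. So there is $y\in O$ such that $h(y_n)\to\infty$ with positive probability. This contradicts recurrence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:blaschke}}

\begin{proof}
The minimum $\lambda_*$ of $\lambda(\nu)$ over the $\eta_*$-stationary measures is attained at an ergodic one. We show that $\Lambda(\eta_*)$ has the sign of $\lambda_*$, and prove the assertions in each case.

\emph{The case $\lambda_*>0$.} There is $N$ with $\E S_N(x)>0$ for all $x$. Otherwise the Krylov--Bogolyubov argument would give a stationary measure with nonpositive exponent. By Jensen's inequality, $\eta_*$ is $L^1$-expanding, and Proposition \ref{prop:disc} gives $\Lambda(\eta_*)>0$. Blaschke laws generate admissible cocycles in the sense of \cite{GO}, so (1) is \cite[Theorem 1.1(1)]{GO}.

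\emph{The case $\lambda_*<0$.} By Birkhoff's theorem there are $x'$ and $r$ with $\PP(\sup_nZ_n(x')\le r)>0$. By Lemma \ref{lem:dist}, on this event $\sup_nZ_n$ is finite on a fixed neighborhood of $x'$. By Lemma \ref{lem:steer}, $\PP(\sup_nZ_n(x)<\infty)$ is bounded below uniformly in $x$. By L\'evy's zero-one law it equals one. Lemma \ref{lem:bl}(2) now gives $|x_n-z_n|\le2e^{S_n(x)}\to0$. By Lemma \ref{lem:Lambda}, every stationary measure has exponent $\Lambda(\eta_*)=\lambda_*$, and $S_n(x)/n\to\Lambda(\eta_*)$ almost surely. Since $|x_n-y_n|\le2e^{S_n(x)}+2e^{S_n(y)}$, this proves (2).

\emph{The case $\lambda_*=0$.} By Proposition \ref{prop:expanding}, $\eta_*$ is $L^1$-expanding. By Proposition \ref{prop:disc}, $\Lambda(\eta_*)=0$.

(a) By \eqref{eq:disc}, $\E\sum_{k<n}|x_k-y_k|^2\le C\sqrt n$ for all $x,y$. This implies proximality. It also shows that any two stationary measures give the same integral to each Lipschitz function.

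(b) The first assertion is part of Corollary \ref{cor:regimes}. By Proposition \ref{prop:disc} and the conditional Borel--Cantelli lemma, almost surely there are infinitely many $n$ with $z_n\in D_*$ and $\chi_n=1$. Fix such an $\omega$. By Lemma \ref{lem:bl}(4), $|w_n-z_n|\to0$ along these times for every $w\in D$. Let $V\subset\T^2$ be open and nonempty, and let $E$ be the set of pairs whose orbit never meets $V$. For all $w,w'\in D$,
\[
(m_w\times m_{w'})(E)\le1-\sup_n\,(m_{w_n}\times m_{w'_n})(V)\le1-\min_{z\in D_*}(m_z\times m_z)(V).
\]
Thus the double Poisson integral of $\one_E$ is bounded by a constant less than one. Its radial limit in $L^1$ is $\one_E$, so $E$ is a null set. Let $V$ run through a countable base.

(c) Here $a_n\asymp\sqrt n$. For $\varepsilon\le\delta_0e^{-\ell_0}$, let $\mathcal A_\varepsilon=\{z:\varepsilon/b\le\sz z<\varepsilon\}$, and let $V_n(\varepsilon)$ be the expected number of $k<n$ with $z_k\in\mathcal A_\varepsilon$.

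Group these visits into cycles. A cycle starts at a visit to $\mathcal A_\varepsilon$ and ends when the size reaches $\varepsilon e^{\ell_0}$. By Proposition \ref{prop:probe} and Lemma \ref{lem:renewal}, the expected number of cycles that start before time $n$ is at most $C\sqrt n$. By \eqref{eq:upper}, there is a constant $n_0$ such that, from any point of $\mathcal A_\varepsilon$, the cycle ends within $n_0$ steps with probability at least $1/2$. So the conditional mean number of visits in a cycle is bounded, and $V_n(\varepsilon)\le C\sqrt n$.

Together with \eqref{eq:disc}, this shows that for fixed $\varepsilon$ and large $n$ the expected number of $k<n$ with $\sz{z_k}<\varepsilon$ is at least $n/2$. Each maximal run of such times starts in $\mathcal A_\varepsilon$. By \eqref{eq:upper}, its length truncated at $n$ has conditional mean at most $C\sqrt n$. Hence $V_n(\varepsilon)\ge c\sqrt n$ for large $n$. The constants do not depend on $\varepsilon$.

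Let $\mu$ be a vague limit point on $D$ of the measures $n^{-1/2}\sum_{k<n}\PP(z_k\in\cdot)$. It is stationary, because the Markov operator preserves continuous functions of compact support. It gives mass $\asymp1$ to each closed annulus $\overline{\mathcal A_\varepsilon}$. The measure $\int m_z\times m_z\,d\mu(z)$ is absolutely continuous and is stationary for the two-point motion. Under $m_z\times m_z$ the point $x\bar y$ has law $m_{|z|^2}$, as one sees from its Fourier coefficients. So
\[
(m_z\times m_z)\{d(x,y)>\varepsilon\}\asymp\min\{1,\sz z/\varepsilon\}\qquad(\varepsilon\le1).
\]
Summing over the annuli gives (c).

(d) As $\eta\to\eta_*$, the $\eta$-stationary measures converge to the unique $\eta_*$-stationary measure, so their exponents tend to zero. Proposition \ref{prop:disc} now gives all the assertions except the last. Suppose that $\Lambda(\eta)>0$. The point $z_k$ has the same law as $T^{(k)}_{\sigma^{-k}\omega}(0)$, which tends to $w_\omega$. Dividing \eqref{eq:disc} by $n$ gives $\E(1-|w_\omega|^2)\asymp\Lambda$. By \cite[Section 2.5.3]{GO}, $h^{fib}=\E\int\log|T_\omega'|\,dm_{w_\omega}$. Since $w_\omega$ is independent of $T_\omega$, this is the exponent of the stationary measure $\E\,m_{w_\omega}$. It is $\asymp\Lambda$ by Proposition \ref{prop:disc}.

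Finally, the condition $\Lambda>0$ is open, by lower semicontinuity. In case (2) all stationary measures have negative exponent. This persists for nearby laws, which therefore have $\Lambda<0$. The assertion about paths follows by connectedness.
\end{proof}

\subsection{Examples}

Let $\alpha/\pi$ be irrational and $0<a<1$. Let $\eta_p$ choose the maps
\[
z\mapsto z^2,\qquad z\mapsto e^{i\alpha}z,\qquad z\mapsto\frac{z+a}{1+az}
\]
with probabilities $p$, $(1-p)/2$ and $(1-p)/2$. For $0<p<1$ this is a minimal Blaschke law. We have
\[
\Lambda(\eta_p)\ge p\log2+\frac{1-p}2\log\frac{1-a}{1+a},
\]
which is positive for $p$ near $1$. For $p=0$ the two M\"obius maps generate a non-compact group with no finite orbit on $\T$. By Furstenberg's theorem \cite{Fur}, all stationary measures then have negative exponent, and the same holds for small $p>0$. By Theorem \ref{thm:blaschke} there is $p_c\in(0,1)$ with $\Lambda(\eta_{p_c})=0$. At every such $p_c$, all the conclusions of Theorem \ref{thm:scaling} and Theorem \ref{thm:blaschke}(3) hold.

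\begin{remark}
Minimality cannot simply be omitted from Theorem \ref{thm:blaschke}. A single parabolic Blaschke product of degree two has $\Lambda=0$ and is not $L^1$-expanding. We do not classify the critical laws that are not minimal.

The two-map family of \cite[Section 3]{GO} is not minimal, since both maps fix $1$, but the method applies to it. Both maps preserve $[0,1)$, which is a probe with base point $1$. The proofs of Lemma \ref{lem:occ} and Propositions \ref{prop:harnack}, \ref{prop:factor} and \ref{prop:probe} go through with $1$ as the only base point, because $\E|T_\omega'(1)|>1$ at the critical probability $p_{a,b}$, by Jensen's inequality. As in the proof of \eqref{eq:disc}, the expected number of $k<n$ with $z_k\in D_*$ is then $\asymp\Psi(p_{a,b}-p,n)$ for $p$ near $p_{a,b}$.
\end{remark}

\appendix
\section{Estimates for Blaschke products}\label{app}

Let $T\in\mathcal C_L$ be a Blaschke product with zeros $\alpha_1,\dots,\alpha_N$. On $\T$ we have $|T'(x)|=\sum_j(1-|\alpha_j|^2)/|x-\alpha_j|^2$. Hence $N\le e^L$ and $(1+|\alpha_j|)/(1-|\alpha_j|)\le e^L$. In particular, the Blaschke products form a closed subset of $\mathcal C_L$. Define
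\[
k_T(z,w)=\frac{1-T(z)\overline{T(w)}}{1-z\bar w}=\sum_{j=1}^Ne_j(z)\overline{e_j(w)},\qquad
e_j(z)=\frac{\sqrt{1-|\alpha_j|^2}}{1-\bar\alpha_jz}\prod_{i<j}\frac{z-\alpha_i}{1-\bar\alpha_iz}.
\]
The sum is obtained by telescoping, and it extends $k_T$ to $\overline D\times\overline D$. We have the chain rule $k_{T_2\circ T_1}(z,w)=k_{T_2}(T_1z,T_1w)\,k_{T_1}(z,w)$. For $x\in\T$ and $z\in\overline D$,
\[
k_T(x,x)=|T'(x)|,\quad |Tz-Tx|=|k_T(z,x)|\,|z-x|,\quad 1-|Tz|^2=k_T(z,z)(1-|z|^2).
\]

\begin{lemma}
There are $L_1>0$ and $c_1\in(0,1/8]$, depending only on $L$, such that for $z,w\in\overline D$ and $x\in\T$,
\begin{align}
\big|\log k_T(z,z)-\log|T'(x)|\big|&\le L_1|z-x|,\label{eq:lip}\\
|k_T(z,w)|^2&\le\exp\big(-c_1\one_{\{N\ge2\}}|z-w|^2\big)\,k_T(z,z)\,k_T(w,w).\label{eq:pick}
\end{align}
\end{lemma}
\begin{proof}
On $\overline D$ the functions $e_j$ are uniformly bounded and Lipschitz, and $|e_1|$ is bounded below. This gives \eqref{eq:lip}. For $N=1$, \eqref{eq:pick} is an equality. For $N\ge2$, Lagrange's identity gives
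\[
k_T(z,z)k_T(w,w)-|k_T(z,w)|^2\ge|e_1(z)e_1(w)|^2\left|\frac{e_2}{e_1}(z)-\frac{e_2}{e_1}(w)\right|^2,
\]
and
\[
\frac{e_2}{e_1}(z)-\frac{e_2}{e_1}(w)=\sqrt{\frac{1-|\alpha_2|^2}{1-|\alpha_1|^2}}\ \frac{(1-\alpha_1\bar\alpha_2)(z-w)}{(1-\bar\alpha_2z)(1-\bar\alpha_2w)} .
\]
So the difference is at least $c|z-w|^2$. Since $k_T$ is bounded, \eqref{eq:pick} follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bl}]
Multiply \eqref{eq:pick} along two orbits, using the chain rule. For the starting points $x,y$ this gives (1). For the starting points $0,x$ it gives
\[
|x_n-z_n|^2\le(1-|z_n|^2)\,e^{S_n(x)-c_1A_n}.
\]
Since $1-|z_n|^2\le2|x_n-z_n|$, the first inequality in (2) follows. Consequently $A_{n+1}-A_n\le\min\{4,\,4e^{S_n(x)-c_1A_n}\}$, and
\[
e^{c_1A_{n+1}}-e^{c_1A_n}\le c_1e^{4c_1}e^{c_1A_n}(A_{n+1}-A_n)\le4c_1e^{4c_1}e^{S_n(x)}\le e^{S_n(x)} .
\]
Summing gives the second inequality in (2). For the starting points $0,w$ we get
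\[
(1-|w|^2)\exp\Big(c_1\sum_{k<n}\chi_k|z_k-w_k|^2\Big)\le\frac{(1-|z_n|^2)(1-|w_n|^2)}{|1-z_n\bar w_n|^2}\le1,
\]
which gives (4). Part (3) follows by summing \eqref{eq:lip}.

For (5), note that \eqref{eq:lip} and \eqref{eq:pick} give $|Tz-Tx|\le|T'(x)|e^{L_1|z-x|}|z-x|$. Let $x$ be the base point of $w\in D$, so that $|w-x|\le\sz w$. Suppose that $\sz wZ_{n-1}(x)\le c_0\le1/(eL_1)$. As in Lemma \ref{lem:dist}, induction gives $|w_k-x_k|\le e\sz we^{S_k(x)}$ for $k\le n$, and so $L_1\sum_{k<n}|w_k-x_k|\le1$. Summing \eqref{eq:lip} along the orbits of $w$ and $x$ now gives \eqref{eq:probe}. Finally, \eqref{eq:lip} shows that we may take $b=e^{L+L_1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGH} N.~Abbasi, M.~Gharaei and A.~J.~Homburg, \emph{Iterated function systems of logistic maps: synchronization and intermittency}, Nonlinearity 31 (2018), 3880--3913.

\bibitem{Atk} G.~Atkinson, \emph{Recurrence of co-cycles and random walks}, J. London Math. Soc. (2) 13 (1976), 486--488.

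\bibitem{AGP} F.~Aurzada, N.~Guillotin-Plantard and F.~P\`ene, \emph{Persistence probabilities for stationary increment processes}, Stochastic Process. Appl. 128 (2018), 1750--1771.

\bibitem{BS} P.~H.~Baxendale and D.~W.~Stroock, \emph{Large deviations and stochastic flows of diffeomorphisms}, Probab. Theory Related Fields 80 (1988), 169--215.

\bibitem{CP} C.~C.~Cowen and Ch.~Pommerenke, \emph{Inequalities for the angular derivative of an analytic function in the unit disk}, J. London Math. Soc. (2) 26 (1982), 271--289.

\bibitem{Eri} K.~B.~Erickson, \emph{The strong law of large numbers when the mean is undefined}, Trans. Amer. Math. Soc. 185 (1973), 371--381.

\bibitem{Fur} H.~Furstenberg, \emph{Noncommuting random products}, Trans. Amer. Math. Soc. 108 (1963), 377--428.

\bibitem{GO} C.~Gonz\'alez-Tokman and R.~Oldfield, \emph{The transition between synchronization and chaos for random Blaschke products}, arXiv:2607.15488 (2026).

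\bibitem{GHL} V.~P.~H.~Goverse, A.~J.~Homburg and J.~S.~W.~Lamb, \emph{Intermittent two-point dynamics at the transition to chaos for random circle endomorphisms}, Comm. Math. Phys. 407 (2026), Paper No. 87.

\bibitem{GLL} I.~Grama, R.~Lauvergnat and \'E.~Le Page, \emph{Limit theorems for Markov walks conditioned to stay positive under a spectral gap assumption}, Ann. Probab. 46 (2018), 1807--1877.

\bibitem{GR} Y.~Guivarc'h and A.~Raugi, \emph{Fronti\`ere de Furstenberg, propri\'et\'es de contraction et th\'eor\`emes de convergence}, Z. Wahrsch. Verw. Gebiete 69 (1985), 187--242.

\bibitem{HPH} J.~F.~Heagy, N.~Platt and S.~M.~Hammel, \emph{Characterization of on-off intermittency}, Phys. Rev. E 49 (1994), 1140--1150.

\bibitem{HK} A.~J.~Homburg and C.~Kalle, \emph{Iterated function systems of affine expanding and contracting maps on the unit interval}, Adv. Math. 482 (2025), Paper No. 110605.

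\bibitem{Led} F.~Ledrappier, \emph{Positivity of the exponent for stationary sequences of matrices}, in: Lyapunov exponents (Bremen, 1984), Lecture Notes in Math. 1186, Springer, 1986, 56--73.

\bibitem{Mal} D.~Malicet, \emph{Random walks on $\mathrm{Homeo}(S^1)$}, Comm. Math. Phys. 356 (2017), 1083--1116.

\bibitem{Mol} G.~M.~Molchan, \emph{Maximum of a fractional Brownian motion: probabilities of small values}, Comm. Math. Phys. 205 (1999), 97--111.

\bibitem{Mor} A.~Moriwaki, \emph{Arithmetic height functions over finitely generated fields}, Invent. Math. 140 (2000), 101--142.

\bibitem{Pik} A.~S.~Pikovsky, \emph{Statistics of trajectory separation in noisy dynamical systems}, Phys. Lett. A 165 (1992), 33--36.

\bibitem{YOC} L.~Yu, E.~Ott and Q.~Chen, \emph{Transition to chaos for random dynamical systems}, Phys. Rev. Lett. 65 (1990), 2935--2938.

\end{thebibliography}

\end{document}
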